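\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{cite}

\begin{document}

\title{\bf{Destruction of the Horizon of Warped Anti-de Sitter Black Holes under Full Backreaction}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We examine whether the horizon of a warped anti-de Sitter black hole in new massive gravity survives once backreaction is included. For ingoing null radiation, the full field equations reduce to a linear equation, which we solve. For every warp factor $\nu>1$, we obtain a vacuum solution that starts arbitrarily close to any given black hole and has the same mass and angular momentum, yet loses its horizon and develops closed timelike curves visible from infinity. Weak cosmic censorship thus fails without overspinning. For a pulse of radiation of any strength, the final state predicted by the laws of thermodynamics is a threshold solution that requires a tuned gravitational precursor. At first order in the backreaction and for $\nu^2<27/7$, a scalar field of any mass can only drive the unstable mode in the direction that destroys the horizon.
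\end{abstract}

\section{Introduction}

A black hole is defined by its event horizon, the boundary of the region that cannot send signals to distant observers. The same surface carries the entropy\cite{Bekenstein} and the temperature\cite{Hawking} of the black hole, and its response to infalling matter is organized by the laws of thermodynamics\cite{BCH}. All of this presupposes that the horizon persists when the black hole is disturbed.

The weak cosmic censorship (WCC) conjecture\cite{Penrose} asserts that any breakdown of predictability remains behind a horizon. In terms of initial data, it requires the Cauchy development to have a complete future null infinity\cite{Christodoulou}. The usual test, due to Wald\cite{Wald}, is to add matter and compare the new charges with the extremal bound. This test has been carried to second order\cite{SorceWald} and, using the second law, to higher orders (see \cite{LaiWen} and the all-order result of L\"u, Wu and L\"u described there). These arguments take the final state to be a member of the stationary family, so they do not decide what happens when that family is unstable.

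Warped AdS$_3$ (WAdS$_3$) black holes are solutions of topologically massive gravity (TMG)\cite{Anninos} and of new massive gravity (NMG)\cite{BHT,Clement}, and their entropy is reproduced by a warped conformal field theory\cite{DHH,DonnayGiribet}. They are mode stable under test scalar fields\cite{Ferreira}. In NMG, Gwak studied the absorption of a particle\cite{Gwak1} and the scattering of a massive scalar field\cite{Gwak2}. Working to first order in the transferred charges, he recovered the three laws of thermodynamics and concluded that the horizon is stable, because the black hole cannot be overspun. The massive graviton plays no role in that analysis. On the WAdS$_3$ vacuum, its modes have been excluded by boundary conditions in TMG\cite{AEG} and reported to carry negative energy in NMG\cite{Ghodsi}.

Our tools come from the study of exact waves. Kundt deformations of WAdS$_3$ were found in TMG by Chow, Pope and Sezgin\cite{CPS}. The Kundt equations of NMG were reduced by Chakhad\cite{Chakhad} and, with null radiation, by Kilicarslan and Kol\'a\v{r}\cite{KK}. Locally, the metrics below belong to these classes. The idea of placing such a wave on a black hole is due to Sachs\cite{Sachs}, and Flory and Sachs\cite{FlorySachs} analyzed the resulting deformations of the BTZ black hole, which have time-dependent horizons and unchanged charges. In addition, Ref.\,\cite{Curious} found perturbations of null warped black holes in TMG that can produce closed timelike curves (CTCs) from regular data. We know of no corresponding analysis of the stretched black holes of NMG.

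In this work, we determine the fate of their horizon without expanding in the amplitude and without assuming a stationary final state. For every $\nu>1$, we show that an arbitrarily small vacuum perturbation destroys the horizon and exposes CTCs, while the charges never change. With a pulse of null radiation, we find a one-parameter family of exact solutions. One member obeys the conclusions of \cite{Gwak2} at finite amplitude, but it is the threshold between destruction and survival. We then return to the massive scalar field of \cite{Gwak2} and prove a monotonicity law for the amplitude of the unstable mode.

The sections are arranged as follows. Sec.\,\ref{sec2} describes the black hole and its spatial slices. In Sec.\,\ref{sec3}, we reduce the field equations. In Sec.\,\ref{sec4}, we solve them for a pulse of radiation and compare the result with thermodynamics. Sec.\,\ref{sec5} proves the destruction of the horizon, and Sec.\,\ref{sec6} treats the massive scalar field. Sec.\,\ref{sec7} collects the results and their limitations.

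\section{WAdS$_3$ Black Hole in Ingoing Coordinates}\label{sec2}

We set Newton's constant and the radius $\ell$ to unity. The action and field equations of NMG are\cite{BHT}
\begin{align}
I&=\frac{1}{16\pi}\int d^3x\sqrt{-g}\left[R-2\Lambda+\frac{1}{m_\text{g}^2}\left(R_{\mu\nu}R^{\mu\nu}-\frac38R^2\right)\right],\nonumber\\
E_{\mu\nu}&\equiv G_{\mu\nu}+\Lambda g_{\mu\nu}+\frac{1}{2m_\text{g}^2}K_{\mu\nu}=8\pi T_{\mu\nu},\label{eq:field}
\end{align}
where
\begin{align}\label{eq:K}
K_{\mu\nu}={}&2\Box R_{\mu\nu}-\frac12\nabla_\mu\nabla_\nu R-\frac12g_{\mu\nu}\Box R-8R_{\mu\lambda}R^\lambda{}_\nu+\frac92RR_{\mu\nu}\nonumber\\
&+\left(3R_{\alpha\beta}R^{\alpha\beta}-\frac{13}{8}R^2\right)g_{\mu\nu}.
\end{align}
For a warp factor $\nu>1$, we abbreviate
\begin{align}
a=\nu^2+3,\quad \beta=4\nu^2-a=3(\nu^2-1),\quad w=20\nu^2-3.
\end{align}
The stretched black holes solve the theory with
\begin{align}\label{eq:couplings}
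2m_\text{g}^2=-w,\quad \Lambda=\frac{4\nu^4-48\nu^2+9}{2w}.
\end{align}
In place of the radial coordinate $r$ and the horizon radii $r_\pm$ of \cite{Gwak2}, we use
\begin{align}
\rho=r-\frac{r_++r_-}{2},\quad \delta=\frac{r_+-r_-}{2},\quad c=\frac{\nu(r_++r_-)-\sqrt{ar_+r_-}}{2}>0.
\end{align}
The metric then reads
\begin{align}\label{eq:BH}
g_0=\left(dt+\frac{A}{2}d\phi\right)^2+\frac{d\rho^2}{F_0}-\frac{F_0}{4}d\phi^2,\quad A=2(\nu\rho+c),\quad F_0=a(\rho^2-\delta^2).
\end{align}
The outer horizon is at $\rho=\delta$, and $\delta=0$ is the extremal case. With $A_+=2(\nu\delta+c)$, the thermodynamic variables of \cite{DonnayGiribet,Gwak2} become
\begin{align}\label{eq:thermo}
M&=\frac{2\nu ac}{w},\quad J=\frac{\nu a}{w}(c^2-\nu^2\delta^2),\quad S_\text{BH}=\frac{4\pi\nu^2A_+}{w},\\
\Omega_+&=\frac{2}{A_+},\quad \kappa=2\pi T_\text{H}=\frac{a\delta}{A_+}.\nonumber
\end{align}

We introduce the ingoing coordinates
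\begin{align}
v=t+r_*,\quad r_*=\int\frac{A\,d\rho}{F_0},\quad u=-\frac{\phi}{2}+\int\frac{d\rho}{F_0},
\end{align}
where $u$ has period $\pi$. The black hole is now the case $y=\delta^2$ of the family
\begin{align}\label{eq:metric}
g=(dv-A\,du)^2+2\,du\,d\rho-F\,du^2,\quad F=a\left(\rho^2-y(u,v)\right),
\end{align}
which has $\sqrt{-g}=1$. The vectors
\begin{align}\label{eq:frame}
k=\partial_\rho,\quad e=\partial_v,\quad n=\partial_u+\frac F2\partial_\rho+A\partial_v
\end{align}
form a frame whose only nonzero products are $g(n,k)=g(e,e)=1$. The null vectors $-k$ and $n$ point to the future, and $g(k,\cdot)=du$. A useful comparison follows directly from Eq.\,(\ref{eq:metric}). If $y_1\le y_2$, the corresponding metrics obey
\begin{align}\label{eq:compare}
g_1=g_2-a(y_2-y_1)\,du^2,
\end{align}
so every causal curve of $g_2$ is a causal curve of $g_1$.

We work in the region $\mathcal M=\{\rho>-c/4\nu\}$, which contains the exterior, the future horizon and part of the interior. There $A>3c/2$, and we can define
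\begin{align}
z=\frac{\ln A}{2\nu},\quad \tau=v-z.
\end{align}
Since $d\rho=A\,dz$, the metric takes the form
\begin{align}\label{eq:tau}
g&=(d\tau+dz)^2-2A\,d\tau\,du+\gamma\,du^2,\quad g^{\tau\tau}=-\frac{\gamma}{A^2},\\
\gamma&=A^2-F=\gamma_0+a(y-\delta^2),\quad \gamma_0=\beta\rho^2+8\nu c\rho+4c^2+a\delta^2.\nonumber
\end{align}
On $\mathcal M$, the function $\gamma_0$ is increasing, and $\gamma_0/A^2$ lies between two positive constants. Where $\gamma>0$, the function $\tau$ increases along future-directed causal curves, and the allowed radial velocities are
\begin{align}\label{eq:speed}
\left|1+\frac{dz}{d\tau}\right|\le\frac{A}{\sqrt\gamma}.
\end{align}
For the black hole, the right-hand side is bounded, so no causal curve reaches infinity in finite $\tau$. Hence each slice of constant $\tau$ is uniformly spacelike, crosses the future horizon, and has the whole exterior to its future in its domain of dependence.

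We measure a perturbation $h_{\mu\nu}$ in the frame $(e,Ak,n/A)$ of $g_0$, whose connection coefficients are bounded together with their frame derivatives. We write $|h|_j$ for the sum of the absolute values of the components of $h$ and of their frame derivatives up to order $j$. The area element of a $\tau$ slice is comparable to $d\rho\,du$. The boundary conditions of Comp\`ere and Detournay\cite{CD}, which are quoted in \cite{Gwak2}, are imposed at constant $t$ and give $|h|_0=\mathcal O(1/\rho)$.

\section{Exact Backreaction of Null Radiation}\label{sec3}

We evaluate Eq.\,(\ref{eq:field}) for the metric in Eq.\,(\ref{eq:metric}) with arbitrary $y(u,v)$. A prime on a function of $(u,v)$ denotes $\partial_v$, and we put $q=-ay'/2$. The commutators of the frame are
\begin{align}
[n,k]=-2\nu e-a\rho k,\quad [n,e]=-qk,\quad [k,e]=0.
\end{align}
The Koszul formula gives
\begin{align}\label{eq:connection}
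\nabla_kk&=0,&\nabla_ke&=-\nu k,&\nabla_kn&=\nu e,\nonumber\\
\nabla_ek&=-\nu k,&\nabla_ee&=0,&\nabla_en&=\nu n,\\
\nabla_nk&=-\nu e-a\rho k,&\nabla_ne&=\nu n-qk,&\nabla_nn&=a\rho n+qe.\nonumber
\end{align}
From these, the curvature is
\begin{align}
R(k,n)k=(3\nu^2-a)k,\quad R(e,n)k=-\nu^2e,\quad R(k,e)k=0,\quad R(e,n)n=\Psi e,
\end{align}
where
\begin{align}
\Psi=q'-2\nu q=-\frac a2Dy,\quad D\equiv\partial_v^2-2\nu\partial_v.
\end{align}
We identify vectors with one-forms and write symmetric products by juxtaposition, so that $g=2nk+ee$ and $kk=du^2$. Then,
\begin{align}\label{eq:ricci}
\text{Ric}=(\nu^2-3)g-\beta\,ee+\Psi\,kk,\quad R=-6,\quad R_{\mu\nu}R^{\mu\nu}=2(\nu^2-3)^2+4\nu^4.
\end{align}

In this frame, $\Box=\nabla_e\nabla_e+\nabla_n\nabla_k+\nabla_k\nabla_n+a\rho\nabla_k$. Acting on $ee$, the first term vanishes, and the other three are
\begin{align}
\nabla_n\nabla_k(ee)&=2\nu^2(ee-nk)+2\nu q\,kk+2\nu a\rho\,ek,\nonumber\\
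\nabla_k\nabla_n(ee)&=2\nu^2(ee-nk)+2\nu q\,kk,\quad a\rho\nabla_k(ee)=-2\nu a\rho\,ek.
\end{align}
Acting on $\Psi\,kk$, we have $\nabla_k(\Psi\,kk)=0$ and
\begin{align}
\nabla_e\nabla_e(\Psi\,kk)=\left[(\partial_v-2\nu)^2\Psi\right]kk,\quad \nabla_k\nabla_n(\Psi\,kk)=\left[2\nu\Psi'+(2\nu^2-2a)\Psi\right]kk.
\end{align}
Therefore,
\begin{align}
\Box(ee)=-2\nu^2g+6\nu^2ee+4\nu q\,kk,\quad \Box(\Psi\,kk)=\left[(D+4\nu^2-6)\Psi\right]kk.
\end{align}
Substitution into Eq.\,(\ref{eq:K}) yields
\begin{align}
K&=\left(22\nu^4-27\nu^2+\frac92\right)g-w\beta\,ee+\left[(2D-8\nu^2+9)\Psi-8\nu\beta q\right]kk,\\
G&=\nu^2g-\beta\,ee+\Psi\,kk.\nonumber
\end{align}
The $g$ and $ee$ terms of $E$ cancel precisely for the couplings in Eq.\,(\ref{eq:couplings}). What remains is
\begin{align}\label{eq:E}
E=\frac aw\left[(D-14\nu^2+6)Dy-4\nu\beta y'\right]du^2=\frac aw\,\left[P(\partial_v)y\right]du^2,
\end{align}
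with
\begin{align}\label{eq:P}
P(\lambda)=\lambda\,p(\lambda),\quad p(\lambda)=\lambda^3-4\nu\lambda^2-(10\nu^2-6)\lambda+16\nu^3.
\end{align}
No approximation has been made. For null radiation with $T=\mathcal N du^2$ and $\mathcal N\ge0$, the full field equations are equivalent to
\begin{align}\label{eq:master}
P(\partial_v)y=f,\quad f\equiv\frac{8\pi w}{a}\mathcal N\ge0.
\end{align}

The roots of $p$ control everything that follows. We have $p(0)>0$, and
\begin{align}
p(2\nu)&=-12\nu(\nu^2-1)<0,\quad p(4\nu)=-24\nu(\nu^2-1)<0,\\
p\left(\frac{a}{2\nu}\right)&=\nu^3(s-2)^2(s+4)>0,\quad s=\frac{a}{2\nu^2}\in\left(\frac12,2\right).\nonumber
\end{align}
Hence there are three simple real roots $\sigma_-,\sigma,\sigma_+$, which satisfy
\begin{align}\label{eq:roots}
\sigma_-<0\le\kappa<\frac{a}{2\nu}<\sigma<2\nu,\quad \sigma_+>4\nu.
\end{align}
At the middle root, $dP/d\lambda$ is negative, and we denote its absolute value by $P_\sigma$.

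A term $e^{\lambda v}$ in $y$ gives a perturbation $h=ae^{\lambda v}du^2$, whose only frame component is $ae^{\lambda v}/A^2$. On the two types of slices, this behaves as
\begin{align}\label{eq:falloff}
\frac{e^{\lambda v}}{A^2}=e^{\lambda\tau}A^{\lambda/2\nu-2}\sim e^{\lambda t}\rho^{2\nu\lambda/a-2}.
\end{align}
At constant $\tau$, the $\sigma_+$ mode grows at infinity. In contrast, the $\sigma$ mode decays faster than $1/\rho$ for every $\nu>1$, and it is square integrable with all its derivatives. It is also regular at the future horizon and grows exponentially in time. At constant $t$, it is square integrable at infinity if and only if $\sigma<3a/4\nu$. Since
\begin{align}
p\left(\frac{3a}{4\nu}\right)=\nu^3\left(s-\frac43\right)(s^2-12),\quad s=\frac{3a}{4\nu^2}\in\left(\frac34,3\right),
\end{align}
this condition is equivalent to
\begin{align}\label{eq:nustar}
\nu^2<\frac{27}{7}.
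\end{align}

\section{Thermodynamics with Full Backreaction}\label{sec4}

We now take $y=y(v)$ and a smooth axisymmetric pulse $\mathcal N(v)\ge0$ of compact support. Its strength is arbitrary, and it may vanish. On each $\tau$ slice, the radiation occupies a bounded region.

We factorize $p(\partial_v)=(\partial_v-\sigma_-)(\sigma-\partial_v)(\sigma_+-\partial_v)$. Each factor has a bounded inverse with a positive kernel:
\begin{align}
(\partial_v-\sigma_-)^{-1}f(v)&=\int_0^\infty e^{\sigma_-s}f(v-s)\,ds,\\
(\lambda-\partial_v)^{-1}f(v)&=\int_0^\infty e^{-\lambda s}f(v+s)\,ds,\quad \lambda=\sigma,\ \sigma_+.\nonumber
\end{align}
Thus Eq.\,(\ref{eq:master}) has a unique bounded solution $y_\text{b}$ with $y_\text{b}(-\infty)=\delta^2$, and $y_\text{b}'\ge0$. Integrating the equation gives its final value,
\begin{align}\label{eq:final}
\delta_\text{f}^2\equiv y_\text{b}(+\infty)=\delta^2+\frac{1}{16\nu^3}\int f\,dv.
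\end{align}
The solution $y_\text{b}$ therefore interpolates between two black holes with the same $c$. By Eq.\,(\ref{eq:thermo}), their charges differ by
\begin{align}\label{eq:charges}
\Delta M=0,\quad \Delta J=-\frac\pi2\int\mathcal N\,dv.
\end{align}

This can be checked against the flux of a scalar field. For any $y$, the field $\Phi=\Phi_0e^{-2imu}$ solves the massless wave equation and has $\mathcal N=4m^2|\Phi_0|^2$. It is the ingoing mode of \cite{Gwak2} with frequency $\omega=0$. Eq.\,(\ref{eq:charges}) gives the rate $dJ/dv=-2\pi m^2|\Phi_0|^2$, which equals the flux found there for unit amplitude. The agreement is an independent test of the coefficient $16\nu^3$ in Eq.\,(\ref{eq:P}).

If we replace $\delta$ by $\sqrt{y_\text{b}(v)}$ in Eq.\,(\ref{eq:thermo}), then
\begin{align}
T_\text{H}\,dS_\text{BH}=\frac{2a\nu^3}{wA_+}\,dy_\text{b}=dM-\Omega_+dJ\ge0,\quad dT_\text{H}\ge0.
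\end{align}
Hence the entropy and the temperature of the final black hole are at least their initial values, and a nonzero pulse takes an extremal black hole away from extremality. For this solution, the conclusions of \cite{Gwak2} hold at finite amplitude.

However, $y_\text{b}$ is not the only admissible solution. We require that $y\to\delta^2$ as $v\to-\infty$, and that the perturbation be square integrable on the $\tau$ slices. The first condition fixes the constant and removes the $\sigma_-$ mode. The second removes the $\sigma_+$ mode. The general solution is then
\begin{align}\label{eq:general}
y=y_\text{b}(v)-\epsilon\,e^{\sigma v},\quad \epsilon\in\mathbb R.
\end{align}

Before the pulse, $y_\text{b}-\delta^2$ is a combination of $e^{\sigma v}$ and $e^{\sigma_+v}$. Let $\epsilon_0$ be the coefficient of $e^{\sigma v}$. Writing $P(\lambda)=(\lambda-\sigma)\hat P(\lambda)$, we have
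\begin{align}
e^{-\sigma v}f=\partial_v\left(e^{-\sigma v}\hat P(\partial_v)y_\text{b}\right).
\end{align}
The expression in parentheses equals $-P_\sigma\epsilon_0$ before the pulse, and it tends to zero as $v\to+\infty$. Hence,
\begin{align}\label{eq:eps0}
\epsilon_0=\frac{1}{P_\sigma}\int e^{-\sigma v}f\,dv,
\end{align}
which is positive for every nonzero pulse.

The thermodynamic solution $\epsilon=0$ therefore contains the growing mode before the radiation arrives, with exactly the amplitude that the pulse later cancels. If the growing mode is initially absent, then $\epsilon=\epsilon_0>0$ and $y\to-\infty$.

\section{Instability of Horizon}\label{sec5}

We now determine the causal structure of the solutions in Eq.\,(\ref{eq:general}). When $\epsilon\le0$, we have $y\ge\delta^2$. By Eq.\,(\ref{eq:compare}), every causal curve is also causal for the initial black hole, so no signal leaves the region $\rho\le\delta$. Moreover, $\gamma\ge\gamma_0>0$, so $\tau$ is a time function on $\mathcal M$ and there are no CTCs in it. The horizon survives in this case.

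From now on, we take $\epsilon>0$. Then
\begin{align}
\gamma\ge\gamma_0-a\epsilon\,e^{\sigma\tau}A^{\sigma/2\nu}.
\end{align}
Because $A^{\sigma/2\nu}/\gamma_0$ is bounded, there is a $\tau_0$ such that $\gamma\ge\gamma_0/2$ for all $\tau\le\tau_0$. We choose $\Sigma=\{\tau=\tau_0\}$ as the initial slice. It is spacelike and separates $\mathcal M$, so a causal curve can cross it at most once.

In vacuum, the solution is the analytic metric
\begin{align}\label{eq:vacuum}
g=g_0-a\epsilon\,e^{\sigma v}du^2,
\end{align}
and we can take $\tau_0=0$ for small $\epsilon$. By Eq.\,(\ref{eq:falloff}), for every $j$,
\begin{align}\label{eq:small}
\sup_\Sigma|g-g_0|_j+\left(\int_\Sigma|g-g_0|_j^2\,d\rho\,du\right)^{1/2}\le C_j\,\epsilon.
\end{align}
Thus the initial data, including time derivatives, are arbitrarily close to those of the black hole in every $C^j$ and Sobolev norm.

The vacuum solution also has the charges of the black hole. The variation of a charge with $\epsilon$ is the integral over a circle of a covariant one-form, which is linear in $\partial_\epsilon g$\cite{IyerWald,BarnichBrandt}. For $J$, the generator is a Killing vector of the whole family, so this one-form is closed. We may then move the circle to $v\to-\infty$ at fixed $\rho$, where the integral vanishes.

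For $M$, we pass to the covering space and set $x=v-2cu$. This removes $c$ from Eq.\,(\ref{eq:metric}), and the generator becomes $\partial_x$. The map $(u,\rho)\to(\lambda u,\rho/\lambda)$ preserves the generator and the form of the metric, and it replaces $y(u,x)$ by $\lambda^2y(\lambda u,x)$. We assign weight 1 to $\rho$ and $\partial_u$, and weight 2 to $y$. Covariance then requires the $u$, $x$ and $\rho$ components of the one-form to have weights $1$, $0$ and $-1$. But these components are polynomials in $\rho$, $y$, $\partial_\epsilon y$ and their derivatives, and each term contains $\partial_\epsilon y$, so it has weight at least 2. Hence the one-form vanishes. Both $M$ and $J$ are independent of $\epsilon$, and the extremal bound is never exceeded.

Nevertheless, censorship fails. We show this for any pulse, including the vacuum case $\delta_\text{f}=\delta$. Let $g_\text{f}$ be the stationary black hole with $y=\delta_\text{f}^2$, and let $\gamma_\text{f}$ be its function $\gamma$. Since $y<\delta_\text{f}^2$, every causal curve of $g_\text{f}$ is causal for $g$. We fix any radius $\rho_1>\delta_\text{f}$. At this radius, $\gamma\le\gamma_\text{f}-a\epsilon e^{\sigma v}$, which is negative once
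\begin{align}\label{eq:ctc}
v>\frac1\sigma\ln\frac{\gamma_\text{f}(\rho_1)}{a\epsilon}.
\end{align}
A circle $\mathcal C$ at $\rho=\rho_1$ and at such a value of $v$ is a CTC. It lies to the future of $\Sigma$ and outside the horizon that the charges would predict.

For $\rho>\delta_\text{f}$ we have $A^2>\gamma_\text{f}$, and the retarded time of $g_\text{f}$ is
\begin{align}
U=\tau-\int\frac{dz}{A/\sqrt{\gamma_\text{f}}-1}.
\end{align}
By Eq.\,(\ref{eq:speed}), a causal curve of $g_\text{f}$ can stay at $\rho_1$ for any time and then move outward at constant $U$. By axisymmetry, such curves join $\mathcal C$ to every point with $\rho\ge\rho_1$ and $U\ge U(\mathcal C)$. They are causal for $g$, and $\tau\ge\tau(\mathcal C)>\tau_0$ along them. Continuing one of them into the past by winding around $\mathcal C$ forever, we obtain a past-inextendible causal curve that never meets $\Sigma$. Therefore, the future domain of dependence of $\Sigma$ obeys
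\begin{align}\label{eq:incomplete}
D^+(\Sigma)\cap\{\rho\ge\rho_1\}\subset\{U<U(\mathcal C)\}.
\end{align}
For the unperturbed black hole, the development extends to all retarded times. Here it ends at a finite retarded time, which in vacuum is at most $\sigma^{-1}\ln(1/\epsilon)+\mathcal O(1)$. An observer who stays at any radius $\rho\ge\rho_1$ leaves $D^+(\Sigma)$ after a finite proper time and can subsequently see the CTC.

The former interior also becomes visible. Along the null curves tangent to $n$,
\begin{align}
\frac{d\rho}{dv}=\frac{a\left(\rho^2-y(v)\right)}{4(\nu\rho+c)}.
\end{align}
This is positive at $\rho=\delta_\text{f}$, so every point with $\rho\ge\delta_\text{f}$ can signal to the exterior of $g_\text{f}$, and from there to infinity. Suppose now that $\delta_\text{f}<c/4\nu$, which includes the near-extremal and extremal cases. Then $\rho=-\delta_\text{f}$ lies in $\mathcal M$, and $d\rho/dv>0$ there too. A curve starting at $\rho\ge-\delta_\text{f}$ cannot fall below this radius. Once $y\le-1$, its velocity is bounded below by a positive constant, so it enters $\rho>\delta_\text{f}$. Thus the entire region between the former horizons can signal to infinity.

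For $\delta>0$, that region contains trapped circles on $\Sigma$ when the perturbation is small. Indeed, for $g_0$ and $|\rho|<\delta$, the radius $\rho$ decreases along both future null normals of a circle, and so does $\gamma_0$. This condition is stable under Eq.\,(\ref{eq:small}).

The inner edge of $\Sigma$ is not responsible for the failure, because near extremality the vacuum data can be made complete. A slice $v=\zeta(\rho)$ in the exterior of $g_0$ is spacelike if
\begin{align}\label{eq:convex}
1-2A\,\frac{d\zeta}{d\rho}+F_0\left(\frac{d\zeta}{d\rho}\right)^2<0.
\end{align}
This condition is convex in $d\zeta/d\rho$, and it holds for both $t$ and $\tau$ slices. We may therefore bend $\Sigma$ into a slice of constant $t$ near the horizon. For $\delta=0$, this slice runs down the infinite throat. There $r_*\simeq-2c/a\rho$, so the perturbation and its derivatives vanish faster than any power of $\rho$. The data are then smooth and complete.

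For $\delta>0$, we use the Kruskal-type coordinates
\begin{align}
V=\frac{e^{a\delta u}}{a\delta},\quad W=(\rho-\delta)e^{-a\delta u},\quad X=v-A_+u,
\end{align}
in which Eq.\,(\ref{eq:vacuum}) becomes
\begin{align}
g=(dX-2\nu W\,dV)^2+2\,dV\,dW-a\left[W^2+\epsilon\,e^{\sigma X}(a\delta V)^{\sigma/\kappa-2}\right]dV^2.
\end{align}
We set the $\epsilon$ term to zero for $V\le0$. The resulting metric is $C^j$ for $j<\sigma/\kappa-2$, and it solves the vacuum equations by Eq.\,(\ref{eq:E}) when $j\ge4$. The slice now passes through the bifurcation circle into an unperturbed second exterior. As $\kappa\to0$, any prescribed $j$ is reached. In both cases, the slice stays spacelike for small $\epsilon$, and Eq.\,(\ref{eq:incomplete}) holds with $\mathcal C$ chosen to its future.

Finally, we compare with the usual asymptotics. When Eq.\,(\ref{eq:nustar}) holds, Eq.\,(\ref{eq:convex}) allows us to choose $\Sigma$ to be a slice of constant $t$ at large radius, and Eq.\,(\ref{eq:small}) remains valid. However, on such a slice the $\epsilon$ term contributes $\rho^{2\nu\sigma/a}$ to $g_{\phi\phi}$. The exponent exceeds unity by Eq.\,(\ref{eq:roots}), so the conditions of \cite{CD} are not met. Within Eq.\,(\ref{eq:general}), those conditions select $\epsilon=0$. The next section shows that they do not remove the sensitivity to the growing mode.

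We have thus established, for every $\nu>1$ and every black hole, that the solution in Eq.\,(\ref{eq:general}) exposes CTCs and violates WCC if and only if $\epsilon>0$. This includes arbitrarily small vacuum perturbations. By Eq.\,(\ref{eq:eps0}), it also includes every nonzero pulse for which the growing mode is initially absent.

\section{Scattering of Massive Scalar Field}\label{sec6}

We now consider the matter of \cite{Gwak2}, a complex scalar field $\Phi$ of arbitrary mass, without any symmetry assumption. We work to first order in its backreaction. Let $\Phi$ be a smooth solution on $g_0$, and let $h$ be a smooth solution of
\begin{align}\label{eq:linear}
\mathcal L h=8\pi T[\Phi],
\end{align}
where $\mathcal L$ is the linearization of $E$ at $g_0$. Since $\mathcal L$ is the second variation of the action at a solution, it is formally self-adjoint. We extract the amplitude of the growing mode by the standard device of pairing $h$ with an adjoint solution. We assume Eq.\,(\ref{eq:nustar}) until the last paragraph of this section.

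The isometry $(t,\phi)\to(-t,-\phi)$ maps the solution $e^{\sigma v}du^2$ of $\mathcal Lh=0$ to
\begin{align}\label{eq:adjoint}
\tilde h=e^{-\sigma\tilde v}d\tilde u^2=\frac{4e^{-\sigma\tilde v}}{F_0^2}\,nn,\quad \tilde v=v-2r_*,\quad \tilde u=u-2\int\frac{d\rho}{F_0}.
\end{align}
We extend $\tilde h$ by zero to $\rho\le\delta$. Near the future horizon, it behaves as $(\rho-\delta)^{\sigma/\kappa-2}$, which is integrable because $\sigma>\kappa$. For $\delta=0$, it vanishes there to all orders. At infinity, $|\tilde h|_0\sim e^{-\sigma t}\rho^{2\nu\sigma/a-2}$, which is square integrable.

The extension is a distributional solution. To see this, we multiply $\tilde h$ on the covering space by a smooth function of $\tilde u$ that equals one for $\tilde u<L$ and vanishes for $\tilde u>L+1$. The product is a solution, because Eq.\,(\ref{eq:E}) allows any dependence on $u$. It vanishes near the future horizon, where $\tilde u\to+\infty$, and it converges locally in $L^1$ to $\tilde h$ as $L\to\infty$. Hence, for every smooth tensor $b$ of compact support,
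\begin{align}\label{eq:weak}
\int\tilde h\cdot\mathcal Lb\;d^3x=0,\quad d^3x=dv\,d\rho\,du.
\end{align}

We choose a function $\hat t=v-\zeta(\rho)$ that equals $v$ for $\rho\le\delta+1$ and $t$ for $\rho\ge\delta+2$. On the slab $B_s=\{s\le\hat t\le s+1,\ \rho\ge\delta\}$, we define
\begin{align}
\|h\|_s=\sup_{B_s\cap\{\rho\le\delta+1\}}|h|_3+\left(\int_{B_s}|h|_3^2\,d^3x\right)^{1/2}.
\end{align}
We assume that $\|h\|_s$ is finite for all $s\ge0$. This holds, in particular, if the falloff of \cite{CD} is obeyed together with three frame derivatives.

Let $\chi$ be a smooth nondecreasing function that passes from 0 to 1 on the interval $[0,1]$, and let $\chi_s=\chi(\hat t-s)$. The time-averaged symplectic product of $\tilde h$ and $h$ is
\begin{align}\label{eq:Q}
Q(s)=\int\tilde h\cdot\left(\mathcal L(\chi_sh)-\chi_s\mathcal Lh\right)d^3x.
\end{align}
The integrand is supported in $B_s$ and contains at most three derivatives of $h$, with bounded coefficients. Therefore,
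\begin{align}\label{eq:Qbound}
|Q(s)|\le Ce^{-\sigma s}\|h\|_s.
\end{align}

Eq.\,(\ref{eq:weak}) extends to any smooth $b$ that is supported in a bounded interval of $\hat t$ and has finite norm. To verify this, we insert a cutoff that is a function of $\rho/L$. The error is bounded by the product of the $L^2$ norms of $|\tilde h|_0$ and $|b|_3$ over $L\le\rho\le2L$, and it vanishes as $L\to\infty$. One consequence is that $Q$ vanishes for a pure gauge perturbation $\pounds_\xi g_0$, if $\xi$ has finite norm with four derivatives. This follows by taking $b=\chi_s\pounds_\xi g_0-\pounds_{\chi_s\xi}g_0$.

Next, we take $b=(\chi_{s_2}-\chi_{s_1})h$ with $s_1<s_2$. Since $n$ is null, the mass term drops out of $T_{\mu\nu}n^\mu n^\nu=|n^\mu\partial_\mu\Phi|^2$. Eq.\,(\ref{eq:linear}) then gives
\begin{align}\label{eq:monotone}
Q(s_2)-Q(s_1)=32\pi\int_{\rho>\delta}(\chi_{s_1}-\chi_{s_2})\,\frac{e^{-\sigma\tilde v}}{F_0^2}\,\left|n^\mu\partial_\mu\Phi\right|^2d^3x\ge0.
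\end{align}
Thus $Q$ never decreases, whatever the mass and the frequency content of the field, including superradiant frequencies. The same argument applies to any matter that satisfies the null energy condition.

To identify the sign, we evaluate $Q$ on the horizon-destroying mode $h_1=-ae^{\sigma v}du^2$ of Eq.\,(\ref{eq:vacuum}). Here $\chi_s$ may be replaced by $\chi(v)$. Indeed, at radius $\rho$ the two functions differ on a $v$ interval of length $\mathcal O(\ln\rho)$, and $|\tilde h|_0|h_1|_3=\mathcal O(\rho^{4\nu\sigma/a-4})$. The cutoff error is thus $\mathcal O(L^{4\nu\sigma/a-3}\ln L)$, which tends to zero. Using Eq.\,(\ref{eq:E}) and
\begin{align}
\int e^{-\sigma v}P(\partial_v)\left(\chi(v)e^{\sigma v}\right)dv=\int P(\sigma+\partial_v)\chi(v)\,dv=-P_\sigma,
\end{align}
we obtain
\begin{align}
Q_1=\frac{4\pi aP_\sigma}{w}\int_\delta^\infty\frac{e^{2\sigma r_*}}{F_0^2}\,d\rho>0.
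\end{align}
Hence $Q/Q_1$ is the amplitude $\epsilon$ of Sec.\,\ref{sec5}, and the scalar field can only increase it. As a check, for the null radiation of Sec.\,\ref{sec4}, the total increase of $Q/Q_1$ is precisely $\epsilon_0$ in Eq.\,(\ref{eq:eps0}).

Suppose that $Q(0)\ge0$ and that $n^\mu\partial_\mu\Phi$ does not vanish identically in the exterior for $\hat t>1$. Then Eqs.\,(\ref{eq:Qbound}) and (\ref{eq:monotone}) imply
\begin{align}\label{eq:growth}
\|h\|_s\ge C'e^{\sigma s},\quad C'>0,
\end{align}
at late times. Conversely, if the perturbation settles to a shift of $M$ and $J$, or merely has bounded norm, then $Q(s)\to0$. This requires
\begin{align}\label{eq:tuning}
Q(0)=-32\pi\int_{\rho>\delta}\chi_0\,\frac{e^{-\sigma\tilde v}}{F_0^2}\,\left|n^\mu\partial_\mu\Phi\right|^2d^3x.
\end{align}
Therefore, the stationary final state assumed in \cite{Gwak2} can be reached only if the initial gravitational data cancel the entire future contribution of the scalar wave. This conclusion applies also to solutions that obey the boundary conditions of \cite{CD}.

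For $\nu^2\ge27/7$, the tensor $\tilde h$ is not square integrable. The argument still applies if $h$ vanishes outside a future light cone, possibly after a stationary shift of $M$ and $J$ is subtracted. Outgoing light obeys $d\rho/dt=F_0/\sqrt{\gamma_0}$, so the support then lies in $\rho\le Ce^{at/\sqrt\beta}$. Eq.\,(\ref{eq:monotone}) is unchanged, and the right-hand side of Eq.\,(\ref{eq:Qbound}) gains at most a factor $(1+s)^{1/2}e^{(2\nu\sigma-3a/2)s/\sqrt\beta}$. Under the assumptions of Eq.\,(\ref{eq:growth}), we find
\begin{align}
\|h\|_s\ge\frac{C'e^{\lambda s}}{\sqrt{1+s}},\quad \lambda=\frac{a}{\sqrt\beta}\left(\frac32-\frac{\sigma}{2\nu+\sqrt\beta}\right)>\frac{a}{2\sqrt\beta},
\end{align}
where we used $\sigma<2\nu$. Hence the growth is again exponential, and Eq.\,(\ref{eq:tuning}) is again necessary for a bounded perturbation.

\section{Summary}\label{sec7}

We studied the WAdS$_3$ black holes of NMG beyond the first-order balance of charges. For ingoing null radiation, the full field equations reduce to Eq.\,(\ref{eq:master}), which has a growing mode that is regular at the future horizon and normalizable on the $\tau$ slices. For every $\nu>1$, this mode gives an exact vacuum solution that starts arbitrarily close to the black hole and keeps its mass and angular momentum. It nevertheless develops CTCs that are visible from infinity. Near extremality, the initial data can be taken complete, and the trapped region becomes visible as well. Hence the impossibility of overspinning does not imply the stability of the horizon. For a pulse of any strength, the laws of thermodynamics hold on one solution, which is the threshold of destruction and requires a tuned precursor. At first order in the backreaction, a massive scalar field obeys the monotonicity law in Eq.\,(\ref{eq:monotone}), and it can leave a stationary black hole only under the condition in Eq.\,(\ref{eq:tuning}).

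The scope of these results is as follows. The nonlinear statements concern the explicit family in Eq.\,(\ref{eq:general}), and we have not proved that the destruction is generic in the nonlinear theory. The destructive solutions have finite norm on the $\tau$ slices for all $\nu>1$, and on slices of constant $t$ at large radius for $\nu^2<27/7$, but they decay more slowly than \cite{CD} allows. Perturbations with that stronger falloff are covered only at first order. The results of Sec.\,\ref{sec6} apply to every solution in the stated class, and we have not established the well-posedness of NMG. Finally, the growth rate is of the order of the graviton mass, so our conclusions concern NMG as an exact classical theory.

\end{document}
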